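\documentclass[aip,reprint,amsmath,amssymb,apl]{revtex4-1}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact pre-exponential factor for percolation transport over correlated random barriers in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Percolation theory provides the activation energy of the carrier mobility in the random barrier (RB) model, but it leaves the pre-exponential factor undetermined. In this article, both the exponent and the amplitude of this factor are derived rigorously for a three-dimensional RB model whose barriers are the tops of a Gaussian potential with correlations of the dipolar type. At low temperatures, the mobility equals the usual percolation estimate multiplied by $2\ee^{\gamma}(kT/e\kappa)^2$, where $\gamma$ is Euler's constant and $\kappa$ is the strength of the potential. The result also holds in the presence of barrier-free valleys.
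\end{abstract}

\maketitle

The performance of thin film transistors made of amorphous oxide semiconductors \cite{Nomura} is limited by the carrier mobility, which is commonly interpreted in terms of random barriers (RB) above the mobility edge \cite{Kamiya}. Baranovskii \textit{et al.}\ \cite{Baranovskii} showed that the rates of activation over such barriers must not be averaged. Following the critical path approach \cite{AHL,SE}, they obtained
\begin{equation}
\mu_{perc}\simeq\mu_0\exp\left(-\frac{eV_c}{kT}\right),
\label{eq:perc}
\end{equation}
where $V_c$ is the percolation level. The prefactor was assumed to equal the mobility $\mu_0$ in the absence of barriers.

Exponents of this kind have been justified mathematically \cite{GoldenKozlov,Faggionato}. Much less is known about the prefactor. Scaling arguments \cite{SE,LeDoussal,Tyc} suggest that in three dimensions (3d) it contains a power of temperature equal to the critical exponent of the correlation length, with an unknown amplitude. Exact values follow from duality in 2d \cite{Dykhne}. Among recent rigorous results, Gu, Hutchcroft, and Li \cite{GHL} found the near-critical conductivity of diluted networks in high dimensions up to constant factors, and Feng \cite{Feng} proved a power-law bound on critical connections in 3d. We are not aware of a published 3d model of Arrhenius hopping for which the exponent or the amplitude of the prefactor is known exactly.

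In this work both quantities are derived for spatially correlated barriers. The correlations are essential, and the prefactor for the independent barriers of Ref.~\onlinecite{Baranovskii} is not determined here.

Let carriers hop between sites of equal energy on a simple cubic lattice with spacing $a$. The barriers are created by a centered Gaussian potential $\varphi$, whose covariance on the sites is the lattice Green's function $G(x,y)\simeq1/(4\pi|x-y|)$, distances being measured in units of $a$. Such a decay is characteristic of randomly oriented dipoles \cite{DPK}. Along each link $\ell=xy$, the potential is continued as an independent Brownian bridge of unit duration. This is the Gaussian free field on the cable system \cite{Lupu}. The barrier on the link is
\begin{equation}
V_\ell=V_c+\kappa M_\ell ,
\end{equation}
where $M_\ell$ is the maximum of $\varphi$ along $\ell$. The links with $V_\ell<V$ percolate if and only if $V>V_c$ \cite{Lupu,DPR1}, so that $V_c$ is the exact percolation level.

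Given the site values, $M_\ell$ exceeds $v\ge\max(\varphi_x,\varphi_y)$ with probability $\exp[-2(v-\varphi_x)(v-\varphi_y)]$. Equivalently,
\begin{equation}
\begin{split}
M_\ell&=\tfrac12(\varphi_x+\varphi_y+u_\ell),\\
u_\ell&=\left[(\varphi_x-\varphi_y)^2+\zeta_\ell^2+\zeta_\ell'^2\right]^{1/2},
\end{split}
\label{eq:M}
\end{equation}
with independent standard Gaussian variables $\zeta_\ell,\zeta'_\ell$.

The hopping rates are $\nu_0\exp(-eV_\ell/kT)$. With $\beta=e\kappa/kT$ and $\mu_0=ea^2\nu_0/kT$, the mobility is $\mu=\mu_0\exp(-eV_c/kT)\,\sigma(g)$. Here $\sigma(g)$ is the bulk conductivity of the network with conductances $g_\ell=\ee^{-\beta M_\ell}$. We will prove that, as $T\to0$,
\begin{equation}
\begin{split}
\mu={}&2\ee^{\gamma}\left(\frac{kT}{e\kappa}\right)^{2}\mu_0\exp\left(-\frac{eV_c}{kT}\right)\\
&\times\left[1+O\!\left(\beta^{-1/2}\ln^{5/4}\beta\right)\right],
\end{split}
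\label{eq:main}
\end{equation}
where $\gamma=0.577\ldots$ is Euler's constant. For any fixed $V_c>0$, Eq.~(\ref{eq:main}) remains valid if all links with $V_\ell<0$ are replaced by valleys with the rate $\nu_0$.

First, an auxiliary network will be solved exactly. Second, it will be coupled to the RB network so that their conductances are nearly proportional on typical links. Third, we will show that the atypical links receive a vanishing share of the Joule heat. Valleys will be treated afterwards. Below, $\beta\ge2$, brackets denote disorder averages, and $c,C$ are positive constants independent of $\beta$ and of the sample size.

Let us begin with the definition of $\sigma$. In the box $\{0,\dots,L\}^3$, retain the links with at least one interior end, and put $f(x)=x_1$. The dissipated power is
\begin{equation}
\cP_L(g)=\min_s\sum_\ell g_\ell(\nabla_\ell s)^2
=\max_j\sum_\ell\Big(2j_\ell\nabla_\ell f-\frac{j_\ell^2}{g_\ell}\Big).
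\label{eq:var}
\end{equation}
The potentials $s$ equal $f$ on the boundary, and the currents $j$ are conserved at interior sites. We write $D_\ell=g_\ell(\nabla_\ell s)^2$ for the heat released in $\ell$ by the minimizer. Using this minimizer and multiples of its current as trial functions for another network $g'$ gives
\begin{equation}
\frac{\av{\cP_L(g)}^2}{\sum_\ell\av{D_\ell\, g_\ell/g'_\ell}}
\le\av{\cP_L(g')}\le\sum_\ell\av{D_\ell\, g'_\ell/g_\ell}.
\label{eq:compare}
\end{equation}

We use the homogenization theorem of Ref.~\onlinecite{NSS}. For stationary ergodic conductances with cubic symmetry and finite moments of $g$ and $1/g$, the rescaled power $\Gamma$-converges to $\sigma\int|\nabla s|^2$ with $0<\sigma<\infty$, and sequences of bounded power are compact up to additive constants. In particular, $\av{\cP_L}/L^3\to\sigma$. Likewise, $\av{\cN_n}/n^3\to1/\sigma$ for the free-boundary problem
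\[
\cN_n=\max_s\Big[2\sum_{\ell\parallel x_1}\nabla_\ell s-\sum_\ell g_\ell(\nabla_\ell s)^2\Big]
\]
on the links leaving a cube of $n^3$ sites in the positive directions.

The limit of $\av{\cP_L}/L^3$ is insensitive to a boundary layer in the following sense. Let a network in the box have uniformly bounded second moments of $g$ and $1/g$. Let its law in cubes of any fixed size tend to the stationary law, uniformly over cubes farther than $2\sqrt L$ from the boundary. Then the limit is again $\sigma$.

To see this, tile the box by cubes of side $n$. Fixing $s=f$ on their faces bounds $\cP_L$ from above by the sum of their powers. Since $\sum_{\ell\parallel x_1}\nabla_\ell s=L(L-1)^2$, we also have $\cP_L\ge2rL(L-1)^2-r^2\sum\cN_n$ for every $r$. Leftover links enter these bounds through their $g$ or $1/g$. The cell quantities are continuous in $g$ and bounded by $\sum g$ and $\sum1/g$, respectively, so their averages converge. Letting $L\to\infty$ and then $n\to\infty$, with $r=\sigma$, proves the claim. The same bound gives $\sigma\ge n^3/\av{\cN_n}$ for every $n$.

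Let us now construct the auxiliary network. Put $\psi=-\beta\varphi/2$ and $t=\beta^2/4$, and for $\ell=xy$ put $\theta=|\psi_x-\psi_y|$. Given $\psi$, let the $W_\ell$ be independent, each being the sum of the points of a Poisson process on $w>0$ with intensity
\begin{equation}
t^{-1}K_0(w)\,\ee^{-w\cosh\theta}\,dw/w ,
\label{eq:levy}
\end{equation}
where $K_0$ is the Macdonald function. The auxiliary conductances are $\hat g_\ell=W_\ell\,\ee^{\psi_x+\psi_y}$. They have all moments. The same is true of $1/\hat g$, by Eq.~(\ref{eq:ratio2}) below.

This law of $W$ is known from exponential functionals of the Brownian bridge \cite{MY}. We need only the tabulated integral $\int_0^\infty K_0(w)\ee^{-w\cosh\theta}dw=\theta/\sinh\theta$ and its integrated form
\begin{equation}
\int_0^\infty K_0(w)\left(\ee^{-w}-\ee^{-w\cosh\theta}\right)\frac{dw}{w}=\frac{\theta^2}{2}.
\label{eq:K0}
\end{equation}
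They show that $W$ has conditional mean $\theta/(t\sinh\theta)$. Comparison of Laplace transforms shows that its law is
\[
P_\theta(dW)=\ee^{\theta^2/2t-W(\cosh\theta-1)}P_0(dW).
\]
The factor $\ee^{\theta^2/2t}$ cancels the Gaussian weight of the link. Hence, in a box with prescribed boundary values of $\psi$, the joint law of $(\psi,W)$ is proportional to $\ee^{-S}\prod d\psi_z\prod P_0(dW_\ell)$, with
\[
S=\sum_\ell W_\ell(\cosh\nabla_\ell\psi-1).
\]

We claim that, for $\psi=0$ on the boundary,
\begin{equation}
\av{\cP_L(\hat g)}=L(L-1)^2/t .
\label{eq:exact}
\end{equation}
The proof is an integration by parts. It is modeled on the Ward identities of hyperbolic sigma models in horospherical coordinates \cite{DSZ}. Lupu and Werner \cite{LW} found a related reduction to the disorder-free resistance for connections in the level sets of $\varphi$.

Fix $W$, let $s$ be the electric potential in the network $\hat g$, and regard its interior values as a vector field $X=\sum_z s_z\,\partial/\partial\psi_z$. Differentiating Kirchhoff's equations with respect to $\psi_z$ gives no source at $z$ and a source $\hat g_{zy}(s_z-s_y)$ at each neighbor $y$. Therefore
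\[
\operatorname{div}X=\sum_{z}\sum_{y\sim z}\hat G(z,y)\,\hat g_{zy}(s_z-s_y)=0 ,
\]
because the Green's function $\hat G$ of the network is symmetric and vanishes on the boundary. Furthermore, summing over all sites,
\[
\sum_z s_z\frac{\partial S}{\partial\psi_z}
=-\frac12\sum_\ell\hat g_\ell\,\nabla_\ell s\,\nabla_\ell\ee^{-2\psi}=0 ,
\]
because $\ee^{-2\psi}-1$ vanishes on the boundary. Thus $XS=-Y$, where $Y=\sum_bf_b\,\partial S/\partial\psi_b$ is a sum over boundary sites.

The field $X$ is bounded and $\ee^{-S}$ decays doubly exponentially in $\psi$. Integration by parts yields $\av{XF}=-\av{FY}$, and in particular $\av Y=0$. It follows that
\begin{equation}
\av{XF}=\frac{d}{d\tau}\av{F}_\tau\Big|_{\tau=0},
\label{eq:ward}
\end{equation}
where $\av{\cdot}_\tau$ refers to the boundary values $\psi_b=\tau f_b$.

Take $F=\sum f_bW_{by}\ee^{\psi_y}$, the sum running over links from a boundary site $b$ to an interior site $y$. Then $XF=\sum f_b\hat g_{by}s_y$. Under $\av{\cdot}_\tau$, the difference $\delta=\psi_y-\psi_b$ is Gaussian with mean $\tau(f_y-f_b)$ and fixed variance, and
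\[
\av{W_{by}\ee^{\psi_y}}_\tau=t^{-1}\ee^{\tau f_b}\av{\delta\coth\delta+\delta}_\tau .
\]
As $\delta\coth\delta$ is even, the derivative of this expression at $\tau=0$ is $f_b\av{\hat g_{by}}+(f_y-f_b)/t$. Substituting Eq.~(\ref{eq:ward}) into $\cP_L=\sum f_b\hat g_{by}(f_b-s_y)$ leaves $t^{-1}\sum f_b(f_b-f_y)$, which is Eq.~(\ref{eq:exact}).

The field with zero boundary values converges locally to the stationary one and has smaller variances. The boundary-layer statement therefore gives
\begin{equation}
\sigma(\hat g)=1/t=4/\beta^2 .
\label{eq:sigmahat}
\end{equation}

In the second step, $\hat g$ is coupled to $g$. For a given link, put $q=\beta u_\ell/2$, so that $\hat g/g=W\ee^{q}$, and put
\[
\eta=q-\theta=\beta\left[M_\ell-\max(\varphi_x,\varphi_y)\right].
\]
Let $H(w)=\int_w^\infty K_0(v)\ee^{-v\cosh\theta}dv/v$. The largest Poisson point is below $w$ with probability $\ee^{-H(w)/t}$. By Eq.~(\ref{eq:M}), $(q^2-\theta^2)/2t$ is a standard exponential variable independent of $\varphi$. We may therefore define the largest point $w_1$ by
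\begin{equation}
H(w_1)=(q^2-\theta^2)/2 ,
\label{eq:w1}
\end{equation}
and draw the other points independently on $(0,w_1)$ with the intensity (\ref{eq:levy}).

Write $w=c_0\ee^{-\lambda}$ with $c_0=2\ee^{-\gamma}$. For $\lambda\ge0$, one has $K_0(w)=\lambda+O[(1+\lambda)w^2]$. Equation~(\ref{eq:K0}) gives
\begin{align*}
H(w)&=\int_w^\infty K_0(v)\ee^{-v}\frac{dv}{v}-\frac{\theta^2}{2}\\
&\quad+\int_0^wK_0(v)\left(\ee^{-v}-\ee^{-v\cosh\theta}\right)\frac{dv}{v}\\
&=\tfrac12(\lambda^2-\theta^2)+O\!\left[1+(1+\lambda)\ee^{\theta-\lambda}\right].
\end{align*}
For $\eta\ge1$ and $|\lambda-q|\le1$, the error term is $O(q/\eta)$. Evaluating $H$ at $\lambda=q\pm\eta_0/\eta$, with a sufficiently large constant $\eta_0$, shows that
\[
\left|\ln(w_1\ee^{q}/c_0)\right|\le\eta_0/\eta\qquad(\eta\ge\eta_0).
\]

For $\eta<\eta_0$, monotonicity of $w_1$ in $\eta$ gives $w_1\ee^{q}\ge c$. For an upper bound, note that $H(w)\le C(1+\theta)\ee^{-w\cosh\theta}$ when $w\cosh\theta\ge1$, while the right side of Eq.~(\ref{eq:w1}) is at least $c(1+\theta)\min(\eta,1)^2$. Hence $w_1\ee^q\le C\omega(\eta)$ in this range, where
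\[
\omega(\eta)=\begin{cases}1/\eta,&\eta\ge1,\\1+\ln(1/\eta),&\eta<1.\end{cases}
\]

The remaining points have the mean sum $t^{-1}\int_0^{w_1}K_0(v)\ee^{-v\cosh\theta}dv$, which is at most $C(1+q)\ee^{-q}/t$. For $\eta\ge\eta_0$ this follows from $w_1\le C\ee^{-q}$. For $\eta<\eta_0$ it follows by bounding the integral by $\theta/\sinh\theta$. Altogether,
\begin{align}
\av{\hat g/(c_0g)\mid\varphi,M}&\le1+C\left[\omega(\eta)+(1+u_\ell)/\beta\right],\label{eq:ratio1}\\
c_0g/\hat g&\le1+C\min[\omega(\eta),1].\label{eq:ratio2}
\end{align}

These errors are small on typical links. Transport in a percolation system, however, is controlled by rare links, and Eq.~(\ref{eq:compare}) requires an average weighted by the Joule heat. This is the third step. Assign to each link one of its ends $x$, and call it a bulk link if $x$ is farther than $\sqrt L$ from the boundary. Define
\[
Q(F)=\frac{1}{\av{\cP_L(g)}}\sum_{\ell\ \mathrm{bulk}}\av{D_\ell F_\ell},\qquad Q(1)\le1 .
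\]
Let $U_\ell$ be the largest $u$ on $\ell$ and on the links touching it. We show that
\begin{align}
Q(\omega)&\le C\beta^{-1}\ln\beta\;Q(1+U),\label{eq:Qomega}\\
\limsup_{L\to\infty}Q(U)&\le C\beta^{1/2}\ln^{1/4}\beta .\label{eq:QU}
\end{align}

The heat $D_\ell$ depends only on the barriers. Fix all barriers and all site values except $\varphi_x$, and put $z=\min_{\ell'\ni x}M_{\ell'}-\varphi_x>0$. On the six links at $x$, one has $u_{\ell'}=z+d_{\ell'}$ with fixed numbers $d_{\ell'}\ge0$. By Eq.~(\ref{eq:M}), the conditional density of $z$ is proportional to
\[
\prod_{\ell'\ni x}(z+d_{\ell'})\exp\left[-(z+d_{\ell'})^2/2\right].
\]
Its logarithmic derivative is at least $-6(z+d)$, where $d=\max d_{\ell'}\le U_\ell$. For $z\le1$, the density thus loses at most a constant factor over the following interval of length $1/(1+d)$. It is therefore bounded by $C(1+d)$ for $z\le1$, and the conditional mean of $\omega(\beta z)$ is at most $C(1+d)\beta^{-1}\ln\beta$. Since $\omega$ decreases, $\omega(\eta)$ is bounded by the sum of $\omega(\beta z)$ over the two ends of $\ell$. This proves Eq.~(\ref{eq:Qomega}).

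To prove Eq.~(\ref{eq:QU}), we enclose the link in a shell. Distances from $x$ are taken in the maximum norm. For $4\le R\le\sqrt L/2$, the shell consists of the sites at distances $R$ and $R+1$ and of the links between them. Links with an end at a distance below $R$ are called inner links. Let $\cF_R$ comprise the site values at distances $\ge R$ and the variables $\zeta,\zeta'$ on all but the inner links. Let $D^{(R)}$ be the heat released in the shell, and put
\[
O_R=\max_{\text{shell links}}M-\min_{\text{shell sites}}\varphi .
\]
Conductances in the shell differ by at most the factor $\ee^{\beta O_R}$.

Let $\cP^+$ be the power when the ball of radius $R$ is short-circuited, and $\cP^-$ the power when the inner links are removed. Both are determined by $\cF_R$, and
\begin{equation}
D_\ell\le\cP^+-\cP^-\le CR^4\ee^{\beta O_R}D^{(R)} .
\label{eq:shell}
\end{equation}
The first inequality follows from $\cP^-\le\cP_L-D_\ell$ and $\cP_L\le\cP^+$. For the second, use Eq.~(\ref{eq:var}) twice, with $g_{\min}$ and $g_{\max}$ the extreme conductances in the shell.

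To bound $\cP^+-\cP_L$, replace $s$ in the ball by its value at one shell site. The squared variation of $s$ on the shell is at most $CR^2D^{(R)}/g_{\min}$, so the cost on the $CR^2$ outgoing links is at most $CR^4D^{(R)}g_{\max}/g_{\min}$. To bound $\cP_L-\cP^-$, reroute all currents entering the ball along a spanning tree of its surface. This adds a circulation and leaves $\sum j\nabla f$ unchanged. Each of the $CR^2$ tree currents has a square at most $CR^2g_{\max}D^{(R)}$, which gives the same cost.

Now let $Z\ge1$ satisfy $\av{Z\mid\cF_R}\le2$. Equation~(\ref{eq:shell}) yields $\av{D_\ell Z\ee^{-\beta O_R}}\le CR^4\av{D^{(R)}}$. Each link lies in at most $CR^2$ shells of radius $R$, so $Q(Z\ee^{-\beta O_R})\le CR^6$. Applying $\ln v\le v$ to $v=Z\ee^{-\beta O_R}/R^6$, we obtain the entropy-type bound
\begin{equation}
Q(\ln Z)\le C\left[\beta Q(O_R)+\ln R\right].
\label{eq:entropy}
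\end{equation}
In particular, suppose that $\chi\ge0$ exceeds any $z$ with conditional probability at most $2\ee^{-z^2/2v^2}$, given $\cF_R$. The choice $Z=\ee^{\chi^2/6v^2}$ gives
\begin{equation}
Q(\chi)\le Cv\left[\beta Q(O_R)+\ln R\right]^{1/2}.
\label{eq:gauss}
\end{equation}

Inside the shell, $\varphi=h_R+\varphi'$. Here $h_R$ is the harmonic extension of the values at distance $R$, and $\varphi'$ is a free field with zero boundary values, independent of $\cF_R$. By the gradient estimate for harmonic functions, $h_R$ varies by at most $C(r/R)O_R$ within distance $r\le R/2$ of $x$.

Put $\bar O_N=N^{-1}\sum_{N\le r<2N}O_r$, and take $\Lambda N\le R<2\Lambda N$ with a large fixed integer $\Lambda\ge8$. By Eq.~(\ref{eq:M}), each $O_r$ is a supremum of linear forms in $(\varphi,\zeta,\zeta')$. Hence
\[
\bar O_N\le(C/\Lambda)\,O_R+\bar O'_N ,
\]
where $\bar O_N'$ is computed with $\varphi'$ in place of $\varphi$. The mean of $\bar O_N'$ is at most $C\sqrt{\ln N}$. Linear forms belonging to the shells $r$ and $r'$ have covariance at most $C/(1+|r-r'|)$ in absolute value. Thus $\bar O_N'$ is a supremum of centered Gaussian variables with variances at most $v^2=CN^{-1}\ln N$.

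By Borell's inequality \cite{AT}, such a supremum exceeds its mean by $z$ with probability at most $\ee^{-z^2/2v^2}$. Apply Eq.~(\ref{eq:gauss}) to this excess and average over $R$. For $A(N)=Q(\bar O_N)$, the result is
\begin{align*}
A(N)\le{}&(C/\Lambda)A(\Lambda N)+C\sqrt{\ln N}\\
&+C\left\{N^{-1}\ln N\left[\beta A(\Lambda N)+\ln(2\Lambda N)\right]\right\}^{1/2}.
\end{align*}
Fix $\Lambda$ so that the first coefficient is at most $1/4$. For $N\ge\beta^2$, this implies $A(N)\le\frac12A(\Lambda N)+C\sqrt{\ln N}$.

Start from any $N_0\ge\beta^2$, put $N_i=\Lambda^iN_0$, and let $n$ be the largest index with $4N_n\le\sqrt L$. We have $\av{\cP_L^2}^{1/2}\le C_\beta\av{\cP_L}$, with $C_\beta$ independent of $L$. Bounding $\bar O_{N_n}$ by its maximum over $x$ and using the Cauchy--Schwarz inequality gives $A(N_n)\le C_\beta\sqrt{\ln L}$. Iteration yields
\begin{equation}
A(N_i)\le C\sqrt{\ln N_i}+2^{i-n}C_\beta\sqrt{\ln L}.
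\label{eq:A}
\end{equation}
For fixed $i$, the last term vanishes as $L\to\infty$.

Finally, $U_\ell\le O_R+U'_\ell$, where $U'_\ell$ is computed with $\varphi'$. It is a Gaussian supremum with bounded mean and bounded variances. Choose $N_0=\lceil\beta^2\rceil$ and $R\in[N_0,2N_0)$ with $Q(O_R)\le A(N_0)$. Equations~(\ref{eq:gauss}) and (\ref{eq:A}) then give Eq.~(\ref{eq:QU}).

The three steps can now be combined. In Eq.~(\ref{eq:compare}), take $g'=\hat g/c_0$ on bulk links and $g'=g$ elsewhere. By Eq.~(\ref{eq:sigmahat}) and the boundary-layer statement, $\av{\cP_L(g')}/L^3\to4/(c_0\beta^2)=2\ee^\gamma/\beta^2$. Equations~(\ref{eq:ratio1})--(\ref{eq:QU}) yield
\[
\frac{1}{1+\epsilon}\le\frac{\beta^2\sigma(g)}{2\ee^{\gamma}}\le1+\epsilon,\qquad
\epsilon=C\beta^{-1/2}\ln^{5/4}\beta .
\]
This proves Eq.~(\ref{eq:main}) in the absence of valleys.

Let us now include the valleys. Put $g^m_\ell=\exp[-\beta\max(M_\ell,-m)]$. The network with valleys corresponds to $m=m_0=V_c/\kappa>0$, and constants may now depend on $m_0$. Equations~(\ref{eq:shell})--(\ref{eq:A}) hold for the weight $Q$ built from $g^m$, because truncation does not increase the contrast in a shell. We claim that, for large $\beta$ and all $m\ge m_0$,
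\begin{equation}
\limsup_{L\to\infty}Q(M_\ell<-m)\le C\ee^{-c\beta m}.
\label{eq:valley}
\end{equation}
Put $\rho=\lceil\ee^{\beta m/24}\rceil\ge\beta$. Let $\cK$ be the set of sites connected to $x$ by links with $M<-m/2$, and let $B$ be the event that $\cK$ reaches distance $\rho$.

Suppose that $B$ fails and $M_\ell<-m$. Since current flows down the electric potential, $|j_\ell|$ is at most the sum of $|j|$ over the links leaving $\cK$. There are at most $C\rho^3$ such links, each with conductance at most $\ee^{\beta m/2}$. Hence $D_\ell=j_\ell^2\ee^{-\beta m}$ is at most $C\rho^3\ee^{-\beta m/2}$ times the heat released within distance $\rho$ of $x$. Summation over $\ell$ gives a contribution at most $C\rho^6\ee^{-\beta m/2}\le C\ee^{-\beta m/4}$.

To estimate $Q(B)$, take $N_0=\rho^2$ and choose $R_i\in[N_i,2N_i)$ with $Q(O_{R_i})\le A(N_i)$. Given $\cF_{R_{i+1}}$, the difference $h_{R_i}(x)-h_{R_{i+1}}(x)$ is centered Gaussian with variance at most $C/N_i$. Apply Eq.~(\ref{eq:gauss}) to its modulus and sum over $i$, using Eq.~(\ref{eq:A}). The remainder obeys $Q(|h_{R_n}(x)|)\le C_\beta(\ln L/N_n)^{1/2}\to0$, by the same argument as for $A(N_n)$. Let $h^*$ be the maximum of $|h_{R_0}|$ within distance $\rho$ of $x$. Adding the gradient estimate, we get
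\[
\limsup_{L\to\infty}Q(h^*)\le C(\beta\ln\rho)^{1/2}/\rho .
\]
By Markov's inequality, the event $h^*>m/4$ has weight at most $C\ee^{-c\beta m}$.

If $h^*\le m/4$, the event $B$ requires a cluster of $\{\varphi'\le-m/4\}$ on the cable system that joins $x$ to distance $\rho$. This cluster contains one site at each distance up to $\rho$. The uniform measure on these sites has Green energy at most $C\rho^{-1}\ln\rho$, so the capacity of the cluster is at least $c\rho/\ln\rho$. Drewitz, Pr\'evost, and Rodriguez \cite{DPR2} found the exact law of the capacity, also for fields with zero boundary values. It implies that the cluster of $x$ in $\{\varphi'\le-v\}$, $v>0$, has capacity at least $r$ with probability at most $\ee^{-v^2r/2}$.

The conditional probability of $B$ is therefore at most $p=\exp(-cm^2\rho/\ln\rho)$. Equation~(\ref{eq:entropy}) with $Z=1+p^{-1}\mathbf 1\{B,\ h^*\le m/4\}$ bounds the weight of this event by $C\beta\ln^2\!\rho/(m^2\rho)$ as $L\to\infty$. This completes the proof of Eq.~(\ref{eq:valley}).

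Raising $m$ by $1/\beta$ changes only the links with $M_\ell<-m$, by a factor of at most $\ee$. Making this change on the bulk links, we find from Eqs.~(\ref{eq:compare}) and (\ref{eq:valley}) that
\[
1\le\sigma(g^{m+1/\beta})/\sigma(g^m)\le1+C\ee^{-c\beta m}.
\]
Moreover, $\sigma(g^m)\to\sigma(g)$ as $m\to\infty$. Indeed, $\sigma(g)\ge\sigma(g^m)\ge n^3/\av{\cN_n(g^m)}$, and one may let first $m$ and then $n$ tend to infinity. The product of the above ratios over $m=m_0,m_0+1/\beta,\dots$ gives
\[
\sigma(g^{m_0})=\sigma(g)\left[1+O(\ee^{-c\beta m_0})\right].
\]
Thus the valleys change Eq.~(\ref{eq:main}) only by an exponentially small relative amount.

Let us finally compare Eq.~(\ref{eq:main}) with the earlier description. Equation~(\ref{eq:perc}) has the correct activation energy, but it overestimates the mobility by the factor $(e\kappa/kT)^2/(2\ee^{\gamma})$, which diverges as $T\to0$. The power of temperature has a geometrical meaning. For the potential considered here, the correlation length at a level $V$ scales as $a[\kappa/(V-V_c)]^2$ \cite{DPR1}. At $|V-V_c|=kT/e$ it equals $a\beta^2$. The conductivity is therefore of the order of the critical conductance divided by this length, which proves the scaling prediction \cite{SE,LeDoussal,Tyc} for the present model.

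The amplitude $2\ee^\gamma\approx3.56$ cannot be obtained from scaling arguments. With it, the low-temperature mobility contains no undetermined constant: a plot of $\ln[\mu/(\mu_0T^2)]$ against $1/T$ approaches a straight line, whose slope yields the percolation level and whose intercept yields the strength of the correlated potential.

\end{document}
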